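\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbb V}\newcommand{\bE}{\mathbb E}\newcommand{\bG}{\mathbb G}
\newcommand{\bC}{\mathbb C}\newcommand{\bI}{\mathbb I}\newcommand{\bS}{\mathbb S}
\newcommand{\bM}{\mathbb M}\newcommand{\bH}{\mathbb H}
\newcommand{\cI}{\mathcal I}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
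\newcommand{\cS}{\mathcal S}\newcommand{\cB}{\mathcal B}\newcommand{\cJ}{\mathcal J}
\newcommand{\fA}{\mathfrak A}\newcommand{\fX}{\mathfrak X}\newcommand{\fU}{\mathfrak U}
\newcommand{\mem}{\mathsf m}

\title[Homogenized laws of chemically evolving composites]{Characterization of the homogenized laws of viscoelastic composites with chemistry-dependent moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In plant cell walls, chemical reactions change the elastic and viscous moduli while the material deforms. Homogenization then produces a memory kernel that depends on two times and on the chemical history between them. We determine which macroscopic laws arise in this way from three-dimensional Kelvin--Voigt media with arbitrary microstructure. A law is a homogenization limit if and only if its viscosity and the diagonal of its kernel are symmetric and positive definite, and the kernel is an absolutely convergent series of products $a_k(t)g_k(s)$. Necessity follows from Grothendieck's inequality. Every such law is attained exactly by laminates of isotropic phases with finite contrast. If only the viscosity evolves, the closure of the homogenized laws consists of all causal passive laws. Finally, up to uniform approximation, the dependence of the kernel on the history of the cross-link density is subject to a single restriction: complete monotonicity when the density is held constant.
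\end{abstract}

\medskip
{\small {\it AMS subject classifications:} 35B27, 74Q15, 74D05, 46B28, 92C10

{\it Key words:} Homogenization; ageing viscoelasticity; memory kernels; laminates; Grothendieck's inequality; plant cell walls.}

\section*{Introduction}

A plant cell wall is remodelled while it carries load. Its cellulose microfibrils lie in a polysaccharide matrix in which calcium-pectin cross-links are continually formed and broken, and proteins such as expansins change the rate at which the wall creeps \cite{Cos}. The microscopic moduli therefore depend on time through the chemical state. Ptashnyk and Seguin \cite{PS} homogenized a periodic Kelvin--Voigt model of this kind. For an initially undeformed wall, their macroscopic stress has the form
\begin{equation}\label{intro}
\sigma(t)=\bV(t)\,\partial_t\be(t)+\int_0^t\bG(t,s)\,\partial_s\be(s)\,ds,
\end{equation}
where $\be$ is the strain. The kernel $\bG$ is computed from cell problems and depends on the cross-link density throughout $[s,t]$.

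The microstructure of a living tissue is seldom known in detail, so it matters what homogenization implies about \eqref{intro} independently of the geometry. For moduli that are constant in time, $\bG$ is a symmetric, completely monotone function of $t-s$. This justifies fitting relaxation data by sums of decaying exponentials. We ask what replaces this property when the moduli evolve. Which pairs $(\bV,\bG)$ occur, and how can $\bG$ depend on the chemical history?

We answer both questions. The kernels that occur are exactly the elements of the Varopoulos tensor algebra with symmetric positive definite diagonal, and isotropic phases suffice to attain each of them. They include all such kernels that are H\"older continuous with exponent greater than $1/2$, and this exponent is sharp. If the chemistry acts only on the viscosity, then causality and the non-negativity of work are the only restrictions that survive passage to the closure. In particular, reciprocity and monotone relaxation are lost. If the moduli are functions of one cross-link density, then the kernels at constant density are completely monotone, and the response to varying density is otherwise arbitrary, up to uniform approximation.

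The difficulty is that the Laplace transform is unavailable and the laws of different phases do not commute. To obtain the necessary conditions we factor the kernel through a Hilbert space of correctors and apply Grothendieck's inequality. For the converse we regard laws as matrices over a noncommutative Banach algebra. After a change of variables lamination becomes averaging, so the laws attained form a convex set. Its recession directions give density, and a second-order expansion at small contrast shows that it has an interior point. Convexity then turns approximate realization into exact realization.

Memory effects for time-independent Kelvin--Voigt composites were derived in \cite{SP,FS}, and without periodicity in \cite{Mas,Ene}. Periodic media with time-dependent coefficients were treated in \cite{MO,AKPS,PS}. Tartar described the kernels generated by a scalar equation by means of Pick functions \cite{T1}, and showed how kernels can be computed for time-dependent coefficients \cite{T2}. Operator-theoretic compactness results for equations with memory are due to Waurick \cite{W1,W2}. To our knowledge, the range of the homogenization map has not been determined for time-dependent moduli. Its static counterpart is the theorem of Milton and Cherkaev \cite{MC} that every positive definite elasticity tensor is realizable; see also Camar-Eddine and Seppecher \cite{CS}. Lemma~\ref{static} gives a short proof of the version that we need. We use the lamination formula of Backus \cite{Backus} and the resulting convexity \cite{FM,Milton}. Two further ideas are borrowed from systems theory: time-variable transformers \cite{ASN}, and approximation by iterated integrals \cite{Suss}.

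Section~\ref{model} introduces the microscopic model and the classes of macroscopic laws, and Section~\ref{results} states the theorems. The necessary conditions are derived in Section~\ref{necessary}. Laminates are constructed in Section~\ref{laminates} and are used in Section~\ref{realization} to complete the characterizations.

\section{Microscopic model for chemically evolving viscoelastic composites}\label{model}

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $T>0$, and $\Delta=\{(t,s):0\le s\le t\le T\}$. We denote by $\bS$ the space of symmetric $3\times3$ matrices, and put $X=H^1_0(\Omega)^3$ and $H=L^2(\Omega;\bS)$. A \emph{tensor} is a linear map of $\bS$, and it is called \emph{positive} if it is symmetric and positive definite. The identity is $\bI$, and $(A\otimes A')\xi=(A'\cdot\xi)A$ for $A,A',\xi\in\bS$. For vectors we write $a\odot n=\frac12(an^\top+na^\top)$ and $D_a=aa^\top$. The strain of a displacement $u$ is $\be(u)$.

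Along a sequence $\ve\to0$ we consider
\begin{equation}\label{micro}
-{\rm div}\big(\bV^\ve(t,x)\,\partial_t\be(u^\ve)+\bE^\ve(t,x)\,\be(u^\ve)\big)=f,\qquad u^\ve(t)\in X,\quad u^\ve(0)=0 .
\end{equation}

\begin{assumption}\label{ass}
\begin{itemize}
\item[1.] The tensors $\bV^\ve,\bE^\ve$ are symmetric, and $\alpha\bI\le\bV^\ve,\bE^\ve\le\beta\bI$ for some $0<\alpha\le\beta$ independent of $\ve$.
\item[2.] The maps $t\mapsto\bV^\ve(t,\cdot)$ and $t\mapsto\bE^\ve(t,\cdot)$ are equicontinuous from $[0,T]$ to $L^\infty(\Omega)$.
\end{itemize}
\end{assumption}

\noindent{\bf Remark.} Neither periodicity nor separation of scales is assumed. Condition 2 holds when the moduli are $C^1$ functions of a bounded density $b^\ve$ with $|\partial_tb^\ve|\le C$, as in \cite{PS}. The purely elastic microfibrils of \cite{PS} are treated at the end of Section~\ref{necessary}.
\medskip

A \emph{field of laws} is an operator acting on strain rates $z$ by
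\[
(Lz)(t)=\bV(t,x)z(t)+\int_0^t\bG(t,s,x)z(s)\,ds,
\]
with \emph{viscosity} $\bV\in C([0,T];L^\infty(\Omega))$, symmetric and uniformly positive definite, and \emph{kernel} $\bG\in C(\Delta;L^\infty(\Omega))$. We write $L=\bV+\bG$. A \emph{law} is a field that is independent of $x$. A family of fields is \emph{uniform} if its coefficients are bounded and equicontinuous in these spaces and the viscosities have a common positive lower bound.

Let $(\cI z)(t)=\int_0^tz\,ds$. The medium in \eqref{micro} is the field $\bV^\ve+\bE^\ve\cI$, with kernel $\bE^\ve(t,x)$. For any field $L$ and any $f\in C([0,T];X')$, the velocity $v=\partial_tu$ and the stress $\sigma$ are determined by
\begin{equation}\label{bvp}
\sigma=L\,\be(v),\qquad-{\rm div}\,\sigma=f,\qquad v\in C([0,T];X).
\end{equation}

\begin{definition}
As in \cite{MT}, a uniform sequence $L^\ve$ \emph{H-converges} to $L$ if, for all $f$ and $t$, the solutions of \eqref{bvp} satisfy $v^\ve(t)\rightharpoonup v(t)$ in $X$ and $\sigma^\ve(t)\rightharpoonup\sigma(t)$ in $H$. A law is \emph{realizable} if it is the H-limit of Kelvin--Voigt media satisfying Assumption~\ref{ass}.
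\end{definition}

Let $\cV$ be the space of functions on $\Delta$ of the form
\[
G(t,s)=\sum_{k\ge1}a_k(t)g_k(s),\qquad a_k,g_k\in C[0,T],\qquad\sum_k\|a_k\|_\infty\|g_k\|_\infty<\infty,
\]
normed by the infimum of the last sum. This Banach space is the restriction to $\Delta$ of the tensor algebra of Varopoulos \cite{Var}.

\begin{definition}
A law $\bV+\bG$ is \emph{admissible} if the entries of $\bG$ belong to $\cV$ and $\bG(t,t)$ is positive for every $t\in[0,T]$.
\end{definition}

We fix a positive tensor $\bC_0$, for example an isotropic one with any admissible Poisson ratio. A \emph{scalar material} is a law $(\nu+\kappa\cI)\bC_0$, where $\nu$ and $\kappa$ are continuous, strictly positive functions.

To describe the dependence on the chemistry, fix $\Lambda>0$. Let $\cB$ be the set of $\Lambda$-Lipschitz histories $b:[0,T]\to[0,1]$ of the cross-link density. Let $\cW$ be the set of $\Lambda$-Lipschitz \emph{windows} $w:[0,\ell]\to[0,1]$, with $0\le\ell\le T$. It is compact for the metric $|\ell-\ell'|+\sup_r|w(r\wedge\ell)-w'(r\wedge\ell')|$.

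\begin{definition}
A \emph{response} is a pair of continuous tensor-valued functions, $\bV$ on $[0,1]$ and $\bG$ on $\cW$, with $\bV$ positive. It assigns to $b\in\cB$ the law $L[b]$ with viscosity $\bV(b(t))$ and kernel $\bG\big(b(s+\cdot)|_{[0,t-s]}\big)$. Its \emph{frozen kernel} $k_q(\ell)$ is the value of $\bG$ on the window of length $\ell$ with constant value $q$.

The response is \emph{realizable} if there are tensors $\bV^\ve(q,x)$, $\bE^\ve(q,x)$, satisfying Assumption~\ref{ass} with $q\in[0,1]$ in place of $t$, such that $\bV^\ve(b(t),x)+\bE^\ve(b(t),x)\cI$ H-converges to $L[b]$ for every $b\in\cB$.
\end{definition}

A function $k$ on $[0,T]$ is called \emph{completely monotone} if $k(\ell)=\int_{[0,\infty)}e^{-\rho\ell}\,d\mu(\rho)$ for a finite measure $\mu$ with values in the symmetric positive semidefinite tensors.

\section{Main results}\label{results}

The first theorem gives the structure of all homogenization limits.

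\begin{theorem}\label{th1}
Under Assumption~\ref{ass}, a subsequence of $\bV^\ve+\bE^\ve\cI$ H-converges to a field of laws $\bV+\bG$. For a.a.\ $x\in\Omega$ the law at $x$ is admissible, with
\[
\alpha\bI\le\bV(t,x)\le\beta\bI,\qquad\bG(t,t,x)\ge\alpha\bI,\qquad\|\bG(\cdot,\cdot,x)\|_\cV\le C(\alpha,\beta,T).
\]
\end{theorem}

Our main result is that there are no further restrictions.

\begin{theorem}\label{th2}
A law is realizable if and only if it is admissible. Every admissible law is the H-limit of media whose phases belong to a compact set of scalar materials $(\nu+\kappa\cI)\bC_0$.
\end{theorem}

Compactness refers to uniform convergence of $(\nu,\kappa)$. Thus the realization is exact and the contrast is finite.

\begin{corollary}\label{cor}
Let $\bV$ and $\bG(t,t)$ be continuous and positive.
\begin{itemize}
\item[1.] If $\bG$ is H\"older continuous on $\Delta$ with exponent greater than $1/2$, then $\bV+\bG$ is realizable.
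\item[2.] Let $\bG(t,s)=k(t-s)$ with $k$ continuous on $[0,\infty)$. The law is realizable for every $T$ if and only if, on every interval $[0,T]$, $k$ coincides with the Fourier transform of an integrable function.
\item[3.] For every $T$ there is such a $k$, H\"older continuous with exponent $1/2$, for which the law is not realizable.
\end{itemize}
\end{corollary}

A change in stiffness may supply mechanical energy to the material, whereas a change in viscosity cannot. Let $\cR_0$ be the set of laws realizable with $\bE^\ve$ independent of time. A bounded operator $M$ on $L^2(0,T;\bS)$ is \emph{causal} if $z=0$ on $[0,\tau]$ implies $Mz=0$ on $[0,\tau]$. It is \emph{passive} if $\int_0^TMz\cdot z\,dt\ge0$ for all $z$.

\begin{theorem}\label{th3}
\begin{itemize}
\item[1.] A law $\bV+\bG$ is a uniform limit of elements of $\cR_0$ if and only if $\bG(t,t)$ is symmetric and the integral operator $\bG$ is passive.
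\item[2.] The closure of $\cR_0$ in the strong operator topology is the set of all causal passive operators.
\end{itemize}
In both statements, finite laminates of scalar materials with constant $\kappa$ suffice.
\end{theorem}

For example, $\bG(t,s)=e^{(t-s)\mathbb W}$ with $\mathbb W^\top=-\mathbb W$ satisfies the condition in part 1, although it oscillates and is not symmetric. The last theorem concerns one composite subjected to all chemical histories.

\begin{theorem}\label{th4}
A response is a uniform limit of realizable responses if and only if all its frozen kernels are completely monotone. Finite laminates of scalar materials $(\nu(q)+\kappa(q)\cI)\bC_0$ suffice.
\end{theorem}

Relaxation experiments at fixed chemical states measure the frozen kernels. By Theorem~\ref{th4}, any continuous extension of these kernels to non-constant windows is reproduced by some composite with arbitrarily small error. A macroscopic model that infers the response to varying chemistry from such experiments therefore needs additional information on the microstructure.

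\medskip
\noindent{\bf Remark.} The phases and their contrast depend on the law to be realized. Closure problems with prescribed phases, as in \cite{Milton,Bog}, are not addressed here. The theorems concern the constitutive law and do not involve the reactions that generate $b$.

\section{Homogenization for arbitrary microstructures: Proof of Theorem~\ref{th1}}\label{necessary}

We shall use a standard fact on Volterra operators. If $Y$ is a Hilbert space, $A,A^{-1}\in C([0,T];\mathcal L(Y))$ and $K\in C(\Delta;\mathcal L(Y))$, then $A+K$ has an inverse $A^{-1}+R$ of the same form. The $k$th kernel in the Neumann series is bounded by $C^k/(k-1)!$, so the bound and the modulus of continuity of $R$ are controlled by those of $A^{-1}$ and $K$.

Together with Korn's inequality, this gives a unique solution of \eqref{bvp}. Over a uniform family, the solutions are bounded and equicontinuous in $t$, and they depend Lipschitz continuously on the coefficients in the supremum norm. Using countable dense sets of loads, times and test functions, we obtain a distance $d$ such that a uniform sequence H-converges to $L$ if and only if $d(L^\ve,L)\to0$. The limit is unique: every $v\in C([0,T];X)$ solves \eqref{bvp} for some $f$, and $v$ may be chosen locally affine in $x$.

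\begin{lemma}\label{compact}
Every uniform sequence of fields of laws has an H-convergent subsequence. The H-limits of sequences taken from a uniform family form a uniform family. If two H-convergent sequences coincide on an open set, then so do their limits.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on the sequence of values of $\ve$. Let $\mathcal H$ be the ultrapower of $H$. This is the Hilbert space of classes $[z^\ve]$ of bounded sequences in $H$, with scalar product $\lim\langle z^\ve,y^\ve\rangle$, where limits are taken along the ultrafilter. Constant sequences embed $H$ in $\mathcal H$, and the orthogonal projection $\Pi$ onto $H$ is the weak limit. Define the closed subspaces
\[
\cE=\{[\be(\rho^\ve)]:\rho^\ve\text{ bounded in }X,\ \rho^\ve\rightharpoonup0\},\qquad\cK=H\oplus\cE .
\]
For $\phi\in C^1_c(\Omega)$ we have $\phi\,\be(\rho^\ve)=\be(\phi\rho^\ve)-\rho^\ve\odot\nabla\phi$, and the last term tends to zero in $H$ by Rellich's theorem. So multiplication by $\phi$ preserves $H$ and $\cE$. Being self-adjoint, it commutes with the projections onto these spaces.

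The coefficients of $L^\ve$ act termwise on $\mathcal H$ and define a Volterra operator $[L^\ve]$ with norm-continuous coefficients. Let $\hat L$ be its compression to $\cK$, regard $\Pi$ as a map from $\cK$ to $H$, and set
\begin{equation}\label{schur}
L=(\Pi\hat L^{-1}\Pi^*)^{-1}.
\end{equation}
The inverses exist because the viscosities are coercive. The coefficients of $L$ are operators on $H$ whose bounds and moduli of continuity depend only on those of the sequence. They commute with all $\phi\in C^1_c(\Omega)$, so they are multiplications by tensor fields in $L^\infty(\Omega)$. Thus $L$ is a field of laws. By \eqref{schur},
\begin{equation}\label{cell}
\sigma=L\zeta\quad\Longleftrightarrow\quad[L^\ve](\zeta+\eta)-\sigma\perp\cK\ \text{ for some }\eta\in C([0,T];\cE).
\end{equation}

Let $v^\ve,\sigma^\ve$ solve \eqref{bvp}, and let $v(t),\sigma(t)$ be their weak limits. Then $\eta=[\be(v^\ve)]-\be(v)\in C([0,T];\cE)$. By equicontinuity the time integral commutes with the limit, so $[\sigma^\ve]=[L^\ve](\be(v)+\eta)$. Moreover $[\sigma^\ve]\perp\cE$, because $\langle\sigma^\ve,\be(\rho^\ve)\rangle=\langle f,\rho^\ve\rangle\to0$. By \eqref{cell}, $v$ and $\sigma$ solve \eqref{bvp} for $L$. Hence $d(L^\ve,L)\to0$ along the ultrafilter, and therefore along a subsequence. In particular, every H-limit is given by \eqref{schur}. Locality follows by multiplying \eqref{cell} by $\phi$ supported in the open set.
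\end{proof}

Next we evaluate \eqref{schur} for Kelvin--Voigt media.

\begin{lemma}\label{formula}
Let $\Pi:\cK\to H$ be a bounded surjection between Hilbert spaces, and let $V,E\in C([0,T];\mathcal L(\cK))$ be self-adjoint and coercive. Then \eqref{schur} with $\hat L=V+E\cI$ has the coefficients
\begin{equation}\label{kernel}
\bV=(\Pi V^{-1}\Pi^*)^{-1},\qquad\bG(t,s)=\chi(t)^*E(t)U(t)U(s)^{-1}\chi(s),
\end{equation}
where $\chi=V^{-1}\Pi^*\bV$, $Q=({\rm Id}-\chi\Pi)V^{-1}$, $U'=-QEU$ and $U(0)={\rm Id}$. If $E$ is constant, then $\bG$ is passive. If $V$ is constant as well, then $\bG$ is a completely monotone function of $t-s$.
\end{lemma}

\begin{proof}
The relation $\sigma=L\zeta$ means that $Vy'+Ey=\Pi^*\sigma$, $\Pi y'=\zeta$ and $y(0)=0$ for some $y$. Elimination gives
\[
\sigma=\bV\zeta+\chi^*Ey,\qquad y'=\chi\zeta-QEy,
\]
which proves \eqref{kernel}. The operator $Q$ is self-adjoint, and $\Pi\chi={\rm Id}$ implies $Q=QVQ\ge0$. Hence
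\[
\langle\bG\zeta,\zeta\rangle=\langle Ey,y'\rangle+\langle QEy,Ey\rangle\ge\langle Ey,y'\rangle,
\]
and for constant $E$ the time integral is non-negative. For constant $V$ and $E$ we have $\bG=\chi^*E^{1/2}\exp\big(-(t-s)E^{1/2}QE^{1/2}\big)E^{1/2}\chi$, and the spectral theorem applies.
\end{proof}

We use Grothendieck's inequality in the following form, see \cite{Pisier}. There is a constant $K_G$ such that, for finitely many vectors $f_i,g_j$ in the unit ball of a real Hilbert space, the matrix $(\langle f_i,g_j\rangle/K_G)$ is a convex combination of matrices $(\epsilon_i\epsilon_j')$ with $\epsilon_i,\epsilon'_j=\pm1$.

\begin{lemma}\label{groth}
If $Y$ is a real Hilbert space and $f,g\in C([0,T];Y)$, then $\langle f(t),g(s)\rangle$ belongs to $\cV$, with norm at most $K_G\|f\|_\infty\|g\|_\infty$. Every element of $\cV$ has this form.
\end{lemma}

\begin{proof}
Let $f=\sum\phi_if_i$ and $g=\sum\phi_jg_j$ be piecewise linear, with hat functions $\phi_i$. The estimate then follows from Grothendieck's inequality and $|\sum\epsilon_i\phi_i|\le1$. By bilinearity and completeness it extends to uniform limits. Conversely, normalize a series in $\cV$ so that $\|a_k\|_\infty=\|g_k\|_\infty$, and take $f=(a_k)$ and $g=(g_k)$ in $\ell^2$.
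\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Apply Lemmas~\ref{compact} and~\ref{formula}. Since $\Pi\Pi^*={\rm Id}$, the bounds on $\bV$ follow from \eqref{kernel}. Since $\Pi\chi={\rm Id}$, the tensor $\bG(t,t)=\chi^*E\chi$ is symmetric and at least $\alpha\bI$.

Define $h$ on two disjoint copies of $[0,T]$, by $h=U^*E\chi$ on the first and $h=U^{-1}\chi$ on the second. It is norm continuous with values in $\mathcal L(H,\cK)$, is bounded by $C(\alpha,\beta,T)$, and commutes with multiplication by $\phi\in C^1_c(\Omega)$. Thus $h(t)^*h(s)$ is multiplication by a tensor field $\bH(t,s,x)$, which may be chosen continuous in $(t,s)$ for a.a.\ $x$. For $\xi_i\in\bS$,
\[
\int_\Omega\phi^2\sum_{i,j}\xi_i\cdot\bH(t_i,t_j,x)\xi_j\,dx=\Big\|\sum_ih(t_i)\phi\xi_i\Big\|^2\ge0 .
\]
Taking $t_i$ and $\xi_i$ in countable dense sets, we see that $\bH(\cdot,\cdot,x)$ is a positive semidefinite kernel for a.a.\ $x$. Its reproducing kernel space gives a factorization $\bH(t,s,x)=h_x(t)^*h_x(s)$, with $h_x$ continuous and $|h_x|\le C(\alpha,\beta,T)$. The kernel $\bG$ is the restriction of $\bH$ to $t$ in the first copy and $s$ in the second. Lemma~\ref{groth} completes the proof.
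\end{proof}

In \eqref{kernel}, $\bG(t,s)$ depends continuously on the restriction of $V$ and $E$ to $[s,t]$. Hence, whenever the H-limits of $\bV^\ve(b(t),x)+\bE^\ve(b(t),x)\cI$ exist and are independent of $x$ for all $b\in\cB$, they form a response.

\medskip
\noindent{\bf Remark.} The same conclusions hold for the periodic cell equation of \cite{PS}, in which the microfibril $\hat Y_F$ has zero viscosity and a constant stiffness $\bE_F$. Assume that $\hat Y_F$ is Lipschitz and that the matrix $\hat Y_M$ is connected. Let $\cK_0$ be the space of cell strains $\xi+\hat\be_y(\hat u)$, let $\Pi$ be the mean, and let $\cK_F\subset\cK_0$ consist of the strains that vanish in $\hat Y_M$.

By Korn's inequality and $H^1$ extension, $\cK_F\subset\ker\Pi$ and ${\rm dist}(z,\cK_F)\le C\|z\|_{L^2(\hat Y_M)}$ for $z\in\cK_0$. Testing the cell equation with $\cK_F$ shows that the strain stays in the $\bE_F$-orthogonal complement $\cK$ of $\cK_F$. The viscous form is coercive on $\cK$, so Lemmas~\ref{formula} and~\ref{groth} apply with $H=\bS$. Thus the macroscopic law of \cite{PS} is admissible.

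\section{Laminates. Approximation of macroscopic laws}\label{laminates}

We treat two settings together. In the \emph{time setting}, $I=[0,T]$ and kernels belong to $\cV$. In the \emph{chemical setting}, $I=[0,1]$ and kernels belong to $C(\cW)$. In either case, $\fA$ is the space of scalar operators $\nu+G$ with $\nu\in C(I)$, normed by $\|\nu\|_\infty+\|G\|$. In the chemical setting, products are defined by composing the operators for each $b\in\cB$.

The kernel of $a\cI g$ is $a(t)g(s)$ in the first setting and $a(w(\ell))g(w(0))$ in the second. The \emph{diagonal} of a kernel is its restriction to $s=t$, respectively to $\ell=0$. It belongs to $C(I)$.

\begin{lemma}\label{algebra}
Up to an equivalent norm, $\fA$ is a Banach algebra. A square matrix over $\fA$ is invertible if its viscosity is invertible at every point of $I$.
\end{lemma}

\begin{proof}
In the chemical setting this follows from the Neumann series. In the time setting, $(a\cI g)(\tilde a\cI\tilde g)=aP\,\cI\tilde g-a\cI P\tilde g$ with $P(t)=\int_0^tg\tilde a$, so the product is bounded. It remains to invert the identity plus a kernel $f(t)^*g(s)$, where $f$ and $g$ are continuous maps into operators with values in $\ell^2$. The inverse has the kernel $-f(t)^*Y(t)Y(s)^{-1}g(s)$, where $Y'=-gf^*Y$ and $Y(0)={\rm Id}$. Its entries are in $\cV$ by Lemma~\ref{groth}.
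\end{proof}

Let $\fX$ be the Banach space of tensors with entries in $\fA$ whose viscosity and diagonal are symmetric. Let $\fU\subset\fX$ be the open set on which the viscosity is positive.

For a unit vector $n$ we have the orthogonal decomposition of $\bS$ into $\cN_n=\{a\odot n:a\in\mathbb R^3\}$ and $\cT_n=\{A:An=0\}$, with projections $P_N$ and $P_T$. In the corresponding blocks we define
\[
\Phi_n(L)=\begin{pmatrix}L_{NN}^{-1}&-L_{NN}^{-1}L_{NT}\\ L_{TN}L_{NN}^{-1}&L/N\end{pmatrix},\qquad L/N=L_{TT}-L_{TN}L_{NN}^{-1}L_{NT}.
\]
If $\sigma=Lz$, then $\Phi_n(L)$ maps $(\sigma_N,z_T)$ to $(z_N,\sigma_T)$. Hence $\Phi_n$ is an involution.

The viscosity $v$ and the diagonal $g$ of elements of $\fA$ multiply like $v+\iota g$ with $\iota^2=0$, which is a commutative rule. It follows that $\Phi_n$ is a homeomorphism of $\fU$ onto an open convex subset of $(P_T-P_N)\fX$, namely the set on which the two diagonal blocks have positive viscosity. The \emph{laminate} of $L_1,L_2,\dots$ with normal $n$ and volume fractions $\theta_j$ is defined by
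\begin{equation}\label{lam}
\Phi_n(L)=\sum_j\theta_j\Phi_n(L_j),\qquad\theta_j\ge0,\quad\sum_j\theta_j=1 .
\end{equation}
A \emph{finite laminate} is the result of finitely many such operations, each with finitely many layers. If $\cP$ is a compact set of scalar materials, we say that a law is \emph{made of $\cP$} if it is the H-limit of media with values in $\cP$.

\begin{lemma}\label{lamination}
If the laws $L_j$ are made of $\cP$, then so is the laminate \eqref{lam}. In the chemical setting, every finite laminate of scalar materials is a realizable response.
\end{lemma}

\begin{proof}
The $L_j$ form a uniform family by Lemma~\ref{compact}. Let $L(y)$ be $1$-periodic and equal to $L_j$ on an interval of length $\theta_j$. By locality, $L^\delta=L(n\cdot x/\delta)$ is an H-limit of media with values in $\cP$. By a diagonal argument for $d$, it suffices to show that $L^\delta$ H-converges to $L$ as $\delta\to0$.

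Let $\zeta\in C([0,T];\bS)$ and $\sigma=L\zeta$. On each layer determine $z(t,y)$ and $\varsigma=L(y)z$ by $z_T=\zeta_T$ and $\varsigma_N=\sigma_N$. By \eqref{lam}, their means are $\zeta$ and $\sigma$. Thus $z-\zeta=\partial_yr\odot n$ with $r$ bounded and periodic. Now put $y=n\cdot x/\delta$ and let $\phi\in C_c^1(\Omega)$. Then $\phi(z-\zeta)=\be(\delta\phi r)+O(\delta)$ defines an element of $\cE$. The field $\varsigma-\sigma$ is divergence free and tends weakly to zero, so $[\phi(\varsigma-\sigma)]\perp\cK$. By \eqref{cell}, every subsequential H-limit maps $\phi\zeta$ to $\phi\sigma$, and hence equals $L$.

For responses, use $\sum_i2^{-i}\min\{1,d(L[b_i],L'[b_i])\}$ in the diagonal argument, where $(b_i)$ is dense in $\cB$. Convergence for all $b$ follows from the continuous dependence on the coefficients.
\end{proof}

If $\cS\subset\fU$ is stable under finite lamination, then the closure $K$ of $\Phi_n(\cS)$ is convex. Passing to the limit in $(1-\theta_j)M+\theta_jM_j$, with $M\in K$, gives
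\begin{equation}\label{rec}
M_j\in K,\quad\theta_j\downarrow0,\quad\theta_jM_j\to R\quad\Longrightarrow\quad K+rR\subset K\ \text{ for all }r\ge0 .
\end{equation}
A \emph{transformer} is a continuous tensor-valued function $S=\bI+B$ on $I$ with $B=P_NBP_T$ for some fixed $n$. Its inverse $\bI-B$ is again a transformer. Directly from the definition of $\Phi_n$,
\begin{equation}\label{shift}
\Phi_n(L+M)=\Phi_n(L)+M\ \text{ if }M=P_TMP_T,\qquad\Phi_n(S^\top LS)=\Phi_n(L)+B^\top-B .
\end{equation}
By diagonalizing a non-zero $A\in\bS$, we can write it as
\begin{equation}\label{diag}
A=\gamma(D_n+A')=\gamma S^\top D_n,\qquad S=\bI+D_n\otimes A',\quad A'\in\cT_n,\quad\gamma\ne0 .
\end{equation}

We first apply these identities to constant tensors. This gives a version of the theorem of \cite{MC,CS}.

\begin{lemma}\label{static}
Every positive tensor is a finite laminate of positive multiples of $\bC_0$.
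\end{lemma}

\begin{proof}
Let $\cS$ be the set of these laminates, $\bar\cS$ its closure among positive tensors, and $K_n$ the closure of $\Phi_n(\cS)$.

As $c\to0$, $c\,\Phi_n(c\bC_0)$ tends to $\bH_n=P_N(\bC_0)_{NN}^{-1}P_N$. Adding $\bH_n$ to $\Phi_n(\bC)$ amounts to adding it to $\bC^{-1}$. By \eqref{rec}, for orthonormal $a,n,n'$,
\[
\bC_c=(c^{-1}\bC_0^{-1}+\bH_n+\bH_{n'})^{-1}\in\bar\cS .
\]
The null space of $\bH_n+\bH_{n'}$ is spanned by $D_a$. Block inversion therefore gives $\bC_c=c\gamma D_a\otimes D_a+O(1)$ as $c\to\infty$, with $\gamma>0$. Also $\bC_c\ge\bC_1$ for $c\ge1$. Hence $c^{-1}\Phi_n(\bC_c)\to\gamma D_a\otimes D_a$. By \eqref{rec} and \eqref{shift}, $\bar\cS$ is stable under addition of $D_a\otimes D_a$ for every vector $a$.

Now let $n,\tau,\tau'$ be orthonormal and $\mu_1\ne\mu_2$. Put $a_1=n+\mu_1\tau$, $a_2=n+\mu_2\tau$, $a_3=n+\tau'$, and $\bM=\sum_iD_{a_i}\otimes D_{a_i}$. This tensor has rank three and $\bM_{NN}$ is invertible, so $\bM/N=0$. In $\Phi_n(\ve\bC_0+r\bM)\in K_n$ let $\ve\to0$ and then $r\to\infty$. We obtain $B^\top-B\in K_n$, where $B=\bM_{NN}^{-1}\bM_{NT}$. The null space of $\bM$ is the graph $\xi_N=-B\xi_T$, and the equations $a_i\cdot\xi a_i=0$ show that it is given by
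\[
\xi_{nn}=\mu_1\mu_2\xi_{\tau\tau},\qquad2\xi_{n\tau}=-(\mu_1+\mu_2)\xi_{\tau\tau},\qquad2\xi_{n\tau'}=-\mu_1\mu_2\xi_{\tau\tau}-\xi_{\tau'\tau'}.
\]
Replacing $\tau,\tau'$ by $-\tau,-\tau'$ in the $a_i$ changes the sign of the last two right-hand sides. Averaging, we get $B^\top-B\in K_n$ for $B=-\mu_1\mu_2D_n\otimes D_\tau$, and $\mu_1\mu_2$ is an arbitrary real number. The $D_\tau$ span $\cT_n$. So by \eqref{rec} and \eqref{shift}, $\bar\cS$ is invariant under $\bC\mapsto S^\top\bC S$ for all transformers $S$ in \eqref{diag}.

It follows that, for $\bC\in\bar\cS$ and $A$ as in \eqref{diag},
\[
\bC+A\otimes A=S^\top\big(S^{-\top}\bC S^{-1}+\gamma^2D_n\otimes D_n\big)S\in\bar\cS .
\]
Every positive tensor has the form $\ve\bC_0+\sum_jA_j\otimes A_j$ and so belongs to $\bar\cS$. Finally, $\Phi_n(\cS)$ is a convex subset of a finite-dimensional space, and therefore has the same interior as its closure.
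\end{proof}

Let $\lambda=\nu+\kappa\cI$ with $\nu,\kappa>0$. Multiplying a constant tensor by $\lambda$ multiplies the diagonal blocks of $\Phi_n$ by $\lambda^{-1}$ and $\lambda$ and leaves the other blocks unchanged. This commutes with \eqref{lam}. Hence, for every positive tensor $\bC$,
\begin{equation}\label{lambdaC}
\lambda\bC\text{ is a finite laminate of the materials }c\lambda\bC_0,\text{ with }c\text{ in a finite set depending only on }\bC .
\end{equation}

Let $\cF$ be the set of finite laminates of scalar materials in one of three cases:
\begin{itemize}
\item[(a)] the time setting;
\item[(b)] the time setting, with all $\kappa$ constant;
\item[(c)] the chemical setting.
\end{itemize}
Let $\cD$ be the closure of $\cF$ in $\fU$. We call $M\in\fX$ \emph{addable} if $\cD+M\subset\cD$. Since $\cD$ is a cone, the addable elements form a closed convex cone, and every addable element of $\fU$ belongs to $\cD$. We write
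\[
\lambda_0=1+\cI,\qquad[a,g]=a\cI g-ag\cI\quad\text{for }a,g\in C(I).
\]

\begin{lemma}\label{add}
The following elements of $\fX$ are addable.
\begin{itemize}
\item[1.] $L/N$, for every $L\in\cD$ and every $n$.
\item[2.] $S^\top MS$, for every addable $M$ and every transformer $S$.
\item[3.] $A\lambda A^\top:z\mapsto A\,\lambda(A\cdot z)$, for $A\in C(I;\bS)$ and $\lambda=\nu+\kappa\cI$ with $\nu,\kappa\ge0$.
\item[4.] $\bV+\bE\cI$, for continuous, symmetric, positive semidefinite $\bV$ and $\bE$.
\item[5.] In cases (a) and (c), $[a,g]\bM$ for all $a,g\in C(I)$ and all tensors $\bM$.
\end{itemize}
In case (b), $\kappa$ and $\bE$ are required to be constant.
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{rec} and \eqref{shift}, because $r^{-1}\Phi_n(rL)\to L/N$ as $r\to\infty$. Apply it to $L=\lambda(\ve\bI+D_a\otimes D_a)$ with $n\perp a$, using \eqref{lambdaC}, and let $\ve\to0$. This shows that $\lambda D_a\otimes D_a$ is addable, first for $\nu,\kappa>0$ and then for $\nu,\kappa\ge0$.

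For constant $B$ put $S_r=\bI+rB$. Then $\lambda_0S_r^\top S_r\in\cF$ and $r^{-1}\Phi_n(\lambda_0S_r^\top S_r)\to B^\top-B$. So $\cD$ is invariant under constant transformers, and the identity $L+S^\top MS=S^\top(S^{-\top}LS^{-1}+M)S$ proves part 2 for them. By \eqref{diag}, part 3 follows for constant $A$. Part 4 follows by approximating $\bV$ and $\bE$ with a partition of unity on $I$.

For variable $B$, the purely viscous law $S_r^\top S_r$ belongs to $\cD$ by part 4, and $r^{-1}\Phi_n(S_r^\top S_r)\to B^\top-B$. This proves part 2 in general.

For part 3, let $n_1,n_2,n_3$ be the coordinate vectors. We may assume that $An_1$ vanishes nowhere on $I$, since such curves are dense. If $An$ vanishes nowhere, a map $A\mapsto S^\top A=A+B^\top A$ can replace $P_TA$ by any continuous function, and it preserves $An$. With $n=n_1$ we arrange that $A_{22}=1$ and $A_{23}=0$. With $n=n_2$ we then arrange that $A_{33}=1$ and $A_{13}=0$. With $n=n_3$ we arrive at $D_{n_3}$. Reversing these steps and using part 2 proves part 3.

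For part 5 it suffices to take $\bM=A\otimes A'$. Let $\phi_i$ be the hat functions of a grid $(q_i)$ of mesh $h$. Let $0\le\psi_i\le1$ be continuous, equal to $1$ on ${\rm supp}\,\phi_i$, and zero outside $(q_i-2h,q_i+2h)$. With $g_i=(1-\psi_i)(g-g(q_i))$,
\[
[a,g]=\sum_i\phi_ia\,\cI g_i+\sum_i\phi_ia\,\cI\,\psi_i(g-g(q_i))+\sum_i\phi_ia\,(g(q_i)-g)\,\cI .
\]
At each point at most four of the $\psi_i$ are non-zero. The last two sums therefore tend to zero in $\fA$ as $h\to0$, by Lemma~\ref{groth} in the time setting and by the Cauchy--Schwarz inequality in the chemical setting. Put $A_\ve=\ve aA+\ve^{-1}g_iA'$. Since $\phi_ig_i=0$,
\[
A_\ve\,(\phi_i\cI)\,A_\ve^\top\to\phi_ia\,\cI g_i\;A\otimes A'\qquad\text{as }\ve\to0 .
\]
So each term of the first sum, multiplied by $\bM$, is addable by part 3.
\end{proof}

We also record a fact from linear algebra. The tensors $D_a\otimes D_{a'}$ span all tensors, and $D_a,D_{a'}\in\cT_n$ for any $n$ orthogonal to $a$ and $a'$. Hence
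\begin{equation}\label{span}
\begin{aligned}
&\{A\otimes A':A,A'\in\cT_n,\ |n|=1\}\ \text{ spans all tensors},\\
&\{A\otimes A:A\in\cT_n,\ |n|=1\}\ \text{ spans all symmetric tensors}.
\end{aligned}
\end{equation}

\section{Realization of the macroscopic laws: Proofs of Theorems~\ref{th2}, \ref{th3} and~\ref{th4}}\label{realization}

We begin in the time setting. Let $\cR$ be the set of laws that are made of some compact set of scalar materials. By Theorem~\ref{th1} and Lemma~\ref{lamination}, $\cF\subset\cR\subset\fU$ and $\Phi_n(\cR)$ is convex. Define the \emph{memory part} of $L=\bV+\bG$ by
\[
\mem(L)=L-\bV-\bG(t,t)\,\cI .
\]
This is a bounded projection. Its null space in $\fX$ is the space $\mathfrak K$ of all $\bV+\bE\cI$ with symmetric $\bV,\bE$ of arbitrary sign. An element $\sum a_k\cI g_k$ of $\cV$ with zero diagonal equals $\sum[a_k,g_k]$.

\begin{lemma}\label{interior}
The set $\cR$ contains a neighbourhood of $L_0=\lambda_0\bI$ in $\fX$.
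\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Put $\Gamma_n=\lambda_0^{-1}P_N$ and $W_n(L)=(L-L_0)\big(\bI+\Gamma_n(L-L_0)\big)^{-1}$. Writing $\sigma=L_0z+(L-L_0)z$ and solving for $z_N$ gives
\[
\Phi_n(L)=\Phi_n(L_0)+(P_T-\Gamma_n)\,W_n(L)\,(P_T+\Gamma_n).
\]
Thus $W_n$ is a homeomorphism of $\fU$ onto an open subset of $\fX$, and \eqref{lam} holds with $W_n$ in place of $\Phi_n$. For small $x$,
\begin{equation}\label{exp}
W_n(L_0+x)=x-x\Gamma_nx+O(\|x\|^3),\qquad W_n^{-1}(x)=L_0+x+x\Gamma_nx+O(\|x\|^3).
\end{equation}

\emph{Step 2: first-order variations.} By \eqref{span}, choose unit $A_i\in\cT_{m_i}$, $i=1,\dots,21$, such that the $A_i\otimes A_i$ form a basis of the symmetric tensors. For small scalar $\pi=\nu+\kappa\cI$, laminate $(\lambda_0\pm\pi)(\bI\pm\frac12A_i\otimes A_i)$ in equal parts with normal $m_i$. The two laws are block diagonal, and the result is
\[
\Psi_i(\pi)=L_0+\tfrac12\pi\,A_i\otimes A_i-\pi\,\Gamma_{m_i}\pi .
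\]
For small $p=\sum_ip_iA_i\otimes A_i\in\mathfrak K$, let $\Psi(p)$ be the laminate of the $\Psi_i(42p_i)$ in equal parts, with a fixed normal. By \eqref{exp},
\begin{equation}\label{Psi}
\Psi(p)=L_0+p+\sum_{i,j}p_i\lambda_0^{-1}p_j\,\bM_{ij}+O(\|p\|^3)
\end{equation}
with constant tensors $\bM_{ij}$. Let $\Xi_n(p)$ be the laminate of $\Psi(p)$ and $\Psi(-p)$ in equal parts with normal $n$. Then
\begin{equation}\label{Xi}
\Xi_n(p)=L_0+\sum_{i,j}p_i\lambda_0^{-1}p_j\,\bM_{ij}-p\,\Gamma_np+O(\|p\|^3).
\end{equation}
By \eqref{lambdaC}, $\Psi(p)$ and $\Xi_n(p)$ are finite laminates of the materials $c(\lambda_0\pm42p_i)\bC_0$, with $c$ in a fixed finite set.

\emph{Step 3: second-order variations.} We have $\lambda_0^{-1}=1-\cJ$, where $\cJ$ has the kernel $e^{-(t-s)}$. Hence $\pi\lambda_0^{-1}=\nu+(\kappa-\nu)\cJ$. For $\tilde\pi=\tilde\nu+\tilde\kappa\cI$, the kernel of $\cJ\tilde\pi$ is $e^{-(t-s)}\tilde\nu(s)+\int_s^te^{-(t-r)}\tilde\kappa(r)\,dr$. Therefore
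\[
\mem(\pi\lambda_0^{-1}\tilde\pi)=[a_\pi,g_{\tilde\pi}],\qquad a_\pi(t)=e^{-t}(\kappa-\nu)(t),\qquad g_\pi(s)=e^s\nu(s)-\int_0^se^r\kappa(r)\,dr .
\]
The map $\pi\mapsto(a_\pi,g_\pi)$ is an isomorphism onto $C[0,T]^2$: substituting $\kappa=\nu+e^ta_\pi$ leaves a Volterra equation for $\nu$.

Given $a$ and $g$, let $\pi$ and $\tilde\pi$ correspond to $(a,0)$ and $(0,g)$. For symmetric tensors $\mathbb A=\sum\mathbb A_iA_i\otimes A_i$ and $\mathbb B=\sum\mathbb B_iA_i\otimes A_i$, take $p=\pi\mathbb A+\tilde\pi\mathbb B$. Then \eqref{Xi} gives
\begin{equation}\label{second}
\mem(\Xi_n(p))=[a,g]\,\bM(n,\mathbb A,\mathbb B)+O(\|p\|^3),\qquad\bM(n,\mathbb A,\mathbb B)=\sum_{i,j}\mathbb A_i\mathbb B_j\bM_{ij}-\mathbb AP_N\mathbb B .
\end{equation}
The tensors $\bM(n,\mathbb A,\mathbb B)$ span all tensors. Indeed, subtracting the expressions for two different normals gives $\mathbb A\,\mathbb D\,\mathbb B$ with a fixed $\mathbb D\ne0$. For $\mathbb A=A\otimes A$ and $\mathbb B=A'\otimes A'$ this equals $(A\cdot\mathbb DA')A\otimes A'$, and the factor is non-zero for a dense set of pairs. Fix $36$ triples for which these tensors form a basis $\bM_1,\dots,\bM_{36}$.

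\emph{Step 4: approximate solution.} Fix a normal and write $W$ for the corresponding map $W_n$. Let $x\in\fX$ with $\|x\|=\delta$ small. Expand $\mem(x)$ in the basis $(\bM_l)$, represent its coefficients by series in $\cV$, truncate, and rescale the terms. This gives a finite sum
\[
\mem(x)=\sum_k\theta_k[a_k,g_k]\bM_{l(k)}+O(\delta^{3/2}),\qquad\theta_k\ge0,\quad\sum_k\theta_k=\tfrac12,\quad\|a_k\|_\infty+\|g_k\|_\infty\le C\delta^{1/2}.
\]
Let $\Xi^k$ be the laminate in \eqref{second} that corresponds to the $k$th term, and put $y=\sum\theta_kW(\Xi^k)$. By \eqref{exp}, \eqref{Xi} and \eqref{second}, $\|y\|\le C\delta$ and $\mem(x-y)=O(\delta^{3/2})$. Put $p=2\big(x-y-\mem(x-y)\big)\in\mathfrak K$. Then $W(\Psi(p))=p+O(\delta^2)$ by \eqref{Psi}. Let $L(x)$ be the laminate of the $\Xi^k$ and $\Psi(p)$ with fractions $\theta_k$ and $\frac12$. It satisfies
\[
\|W(L(x))-x\|\le C\|x\|^{3/2}.
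\]
Its phases are finitely many materials $c(\lambda_0+\pi)\bC_0$, with $\|\pi\|\le C\|x\|^{1/2}$ and $c$ in a fixed finite set.

\emph{Step 5: exact solution.} For small $x_1$ define $x_{j+1}=2\big(x_j-W(L(x_j))\big)$. Then $\|x_{j+1}\|\le\frac12\|x_j\|$, and
\[
\sum_{j\ge1}2^{-j}W(L(x_j))=\sum_{j\ge1}\big(2^{-j}x_j-2^{-j-1}x_{j+1}\big)=\tfrac12x_1 .
\]
The phases of all the $L(x_j)$ accumulate only at the finitely many materials $c\lambda_0\bC_0$, so they lie in a compact set of scalar materials. By Lemma~\ref{lamination}, $W^{-1}(x_1/2)\in\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Necessity is contained in Theorem~\ref{th1}. If $L$ is admissible, then $L-\mem(L)$ is addable by part 4 of Lemma~\ref{add}, and $\mem(L)$ is addable by part 5. Hence $L\in\cD$. The admissible laws form an open subset of $\fU$, so $\Phi_n(L)$ is an interior point of the closure of $\Phi_n(\cR)$. The set $\Phi_n(\cR)$ is convex and, by Lemma~\ref{interior}, has non-empty interior. Such a subset of a Banach space has the same interior as its closure. Thus $L\in\cR$.
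\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
1. Extend $\bG$ to $[0,T]^2$ by $\bG(t,s\wedge t)$, and choose $\gamma\in(1/2,1)$ below the H\"older exponent. The map $t\mapsto\bG(t,\cdot)$ is continuous into $H^\gamma(0,T)$, and evaluation at $s$ is continuous into the dual space. Apply Lemma~\ref{groth}.

2. If $k(\ell)=\int e^{i\omega\ell}\hat k(\omega)\,d\omega$ with $\hat k\in L^1$, then $k(t-s)$ is a scalar product of continuous $L^2(d\omega)$-valued functions of $t$ and of $s$. Lemma~\ref{groth} applies. Conversely, suppose that an entry of $k(t-s)$ equals $\sum a_j(t)g_j(s)$ for $0\le s\le t\le T+1$, with $\sum\|a_j\|_\infty\|g_j\|_\infty<\infty$. For $\ell\in[0,T]$ this entry of $k(\ell)$ equals $\sum_j\int_0^1a_j(s+\ell)g_j(s)\,ds$. Extend $a_j$ by zero. Each term is then a correlation of two $L^2$ functions, and so is the Fourier transform of a function with $L^1$ norm at most $C\|a_j\|_\infty\|g_j\|_\infty$.

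3. There is a real $2\pi$-periodic function $\varphi\in C^{1/2}$ whose Fourier series does not converge absolutely \cite[Section I.6]{Katz}. We may assume that $\varphi(0)>0$. If $\varphi(t-s)\bI$ were realizable for $T=4\pi+1$, then $\varphi$ would coincide on $[0,4\pi]$ with the Fourier transform of an integrable function. Multiply by a smooth function supported in $(0,4\pi)$ whose $2\pi$-translates sum to one. It follows that the Fourier series of $\varphi$ converges absolutely, a contradiction. Other values of $T$ are obtained by rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Necessity in both parts follows from Theorem~\ref{th1} and Lemma~\ref{formula}, since the conditions are closed.

1. Extend the kernel by $\bG(s,t)=\bG(t,s)^\top$. It is continuous and positive semidefinite on $[0,T]^2$, so $\bG(t,s)=h(t)^*h(s)$ with $h\in C([0,T];\mathcal L(\bS,\ell^2))$. The truncations of $h$ to finitely many coordinates converge uniformly. By Lemma~\ref{groth}, $\bG$ is a limit in $\fX$ of finite sums $\sum A_k\cI A_k^\top$. Parts 3 and 4 of Lemma~\ref{add}, in case (b), give $\bV+\bG\in\cD$.

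2. Let $M$ be causal and passive. After adding a small multiple of the identity we may assume that $M$ is coercive. The inverse of a causal coercive operator is causal, because $Mz=0$ on $[0,\tau]$ implies $\langle M(1_{[0,\tau]}z),1_{[0,\tau]}z\rangle=0$. Since $\cI$ is passive, $R_\ve=M(\ve M+\cI)^{-1}$ is bounded and causal.

Put $M_\ve=R_\ve\cI$. The function $y=M_\ve z$ solves $\ve y'+M^{-1}y=z$ with $y(0)=0$. Hence $\langle y,z\rangle\ge\langle M^{-1}y,y\rangle\ge c\|y\|^2$, so $M_\ve$ is passive and bounded uniformly in $\ve$. If $y_0=Mz$ belongs to $H^1(0,T;\bS)$ and $y_0(0)=0$, then $M_\ve z-Mz=-\ve M_\ve y_0'$. Such $z$ are dense, and therefore $M_\ve\to M$ strongly.

For $\xi\in\bS$, the function $y_s=R_\ve(1_{[s,T]}\xi)$ vanishes before time $s$ and depends continuously on $s$ in $L^2$. Thus $M_\ve$ is an integral operator with kernel
\[
\bG(t,s)\xi=y_s(t)=\frac1\ve\Big(\xi-\int_s^tM^{-1}y_s\,dr\Big).
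\]
This kernel is continuous on $\Delta$ and has the diagonal $\ve^{-1}\bI$. By part 1, $\ve\bI+M_\ve$ is a limit in operator norm of finite laminates in $\cR_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
The frozen kernels of a realizable response are completely monotone by Lemma~\ref{formula}. This property is preserved under uniform limits. Indeed, the representing measures are bounded, a subsequence converges weakly on $[0,\infty]$, and continuity of the limit kernel at $\ell=0$ excludes mass at infinity.

For the converse we work in case (c). Let $\cZ$ be the set of scalar kernels $z\in C(\cW)$ with zero diagonal such that $z\bM$ is addable for every tensor $\bM$. It is a closed linear space, and it contains all $[a,g]$ by Lemma~\ref{add}.

\emph{Step 1: $\cZ$ is stable under left and right multiplication by $C(I)$ and by $\cI$.} Let $z\in\cZ$, let $\pi=\nu+\kappa\cI$ with $\nu,\kappa\in C(I)$, and let $A,A'\in\cT_n$ and $Z\in\cN_n$ with $|Z|=1$. Put
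\[
L_\ve=\lambda_0P_N+\ve\pi\,(Z\otimes A'+A'\otimes Z)+C\ve^2\lambda_0P_T+\ve^{-1}z\,A\otimes Z .
\]
For large $C$, independent of $\ve$, the first three terms form a Kelvin--Voigt law with positive moduli. The last term is addable, so $L_\ve\in\cD$. As $\ve\to0$,
\[
L_\ve/N\to-z\lambda_0^{-1}\pi\;A\otimes A' .
\]
By part 1 of Lemma~\ref{add} and \eqref{span}, $z\lambda_0^{-1}\pi\in\cZ$. Using $Z\otimes A$ in the last term gives $\pi\lambda_0^{-1}z\in\cZ$.

The elements $x\in\fA$ with $\cZ x\subset\cZ$ thus form a closed unital subalgebra that contains all $\lambda_0^{-1}\pi$. It contains $\cJ=1-\lambda_0^{-1}$, hence $\lambda_0=\sum_{k\ge0}\cJ^k$, and hence every $\pi$. The same argument applies on the left.

\emph{Step 2: removal of the frozen part.} For $G\in C(\cW)$ let $G^\circ(w)$ be the value of $G$ on the constant window with the length $\ell$ and the final value $w(\ell)$ of $w$. The map $G\mapsto G^\circ$ is a contraction. We claim that $G-G^\circ\in\cZ$.

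For $k\ge1$, the word $a_0\cI a_1\cdots\cI a_k$ has the kernel
\[
G(w)=a_0(w(\ell))\,a_k(w(0))\int_{0<r_{k-1}<\dots<r_1<\ell}\ \prod_{j=1}^{k-1}a_j(w(r_j))\,dr ,
\]
and $G^\circ$ is the kernel of $a_0a_1\cdots a_k\,\cI^k$. Since $\cI g-g\cI=[1,g]\in\cZ$, Step 1 proves the claim for words.

The span of these kernels contains the constants. It is closed under pointwise products, as one sees by splitting a product of two simplices into simplices. It also separates windows, since it contains $\ell$, $w(\ell)$ and the moments $\int_0^\ell r^jw(r)\,dr$. By the Stone--Weierstrass theorem it is dense in $C(\cW)$, and the claim follows.

\emph{Step 3: the frozen part.} Let $(\bV,\bG)$ have completely monotone frozen kernels. Then $\bV+\bG\in\fU$, and $\bG-\bG^\circ$ is addable by Step 2. Using a partition of unity in $q$ and atomic approximations of the measures, we write $\bG^\circ(w)=k_{w(\ell)}(\ell)$ as a uniform limit of finite sums of kernels
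\[
\phi(w(\ell))\,e^{-\rho\ell}A\otimes A,\qquad\phi\in C(I),\quad\phi>0,\quad\rho>0 .
\]
It remains to show that these are addable. By \eqref{diag} and part 2 of Lemma~\ref{add} we may take $A=D_a$. Choose $n\perp a$ and a unit $Z\in\cN_n$. The Kelvin--Voigt law
\[
L=\phi\,\big(\rho^{-1}P_N+\cI\,(A+Z)\otimes(A+Z)\big)+\ve P_T
\]
belongs to $\cD$, and
\[
L/N=\ve P_T+\phi\,\big(\cI-\cI(\rho^{-1}+\cI)^{-1}\cI\big)A\otimes A=\ve P_T+\phi\,\cI(1+\rho\cI)^{-1}A\otimes A .
\]
The kernel of $\cI(1+\rho\cI)^{-1}$ is $e^{-\rho\ell}$. Letting $\ve\to0$ and using part 1 of Lemma~\ref{add}, we conclude that $\bG^\circ$ is addable. Hence $\bV+\bG\in\cD$, and the elements of $\cF$ are realizable responses by Lemma~\ref{lamination}.
\end{proof}

\end{document}
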